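\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\Ql{\bar{\mathbf Q}_l}
\newcommand\Fq{\mathbf F_q}
\newcommand\Bla{\boldsymbol\lambda}
\newcommand\Bmu{\boldsymbol\mu}
\newcommand\Bka{\boldsymbol\kappa}
\newcommand\BH{\mathbf H}
\newcommand\BV{\mathbf V}
\newcommand\CB{\mathcal B}
\newcommand\CH{\mathcal H}
\newcommand\CO{\mathcal O}
\newcommand\CP{\mathcal P}
\newcommand\CS{\mathcal S}
\newcommand\Fg{\mathfrak g}
\newcommand\ol{\overline}
\newcommand\wt{\widetilde}
\newcommand\IC{\operatorname{IC}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand\para[1]{\par\medskip\textbf{#1}\addtocounter{thm}{1}}
\newcommand\rem[1]{\par\medskip\noindent\textbf{#1}\addtocounter{thm}{1}}
\renewcommand{\theenumi}{\roman{enumi}}
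\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}
\title{From the enhanced to the exotic nilpotent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kato and of Shoji--Sorlin,
conjectured by Achar--Henderson, that the local intersection cohomology
of orbit closures in the exotic nilpotent cone is given by the modified
Kostka polynomials of double partitions. We show that the enhanced and
the exotic nilpotent cones have the same equivariant extension algebra,
up to a doubling of degrees. Purity is easy for the enhanced cone, and
it passes to the exotic cone through this algebra.
\end{abstract}
\maketitle

\begin{center}{\sc Introduction}\end{center}
\par\medskip

Let $\mathbf k$ be an algebraic closure of $\Fq$, with $q$ odd, and let
$V$ be a symplectic space of dimension $2n$ over $\mathbf k$. Kato's
exotic nilpotent cone [Ka1] consists of the pairs $(x,v)$, where $x$ is a
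self-adjoint nilpotent endomorphism of $V$ and $v\in V$. Its
$Sp(V)$-orbits $\CO_{\Bla}$ are indexed by the double partitions $\Bla$
of $n$. According to Conjecture 6.4 of Achar--Henderson [AH], the complex
$\IC(\ol\CO_{\Bla},\Ql)$ has cohomology only in degrees divisible by $4$,
and for $z\in\CO_{\Bmu}$,
\begin{equation*}\tag{*}
\sum_{i\ge0}\dim\CH^{2i}_z\IC(\ol\CO_{\Bla},\Ql)\,t^i
 =t^{-a(\Bla)}\wt K_{\Bla,\Bmu}(t),
\end{equation*}
where $\wt K_{\Bla,\Bmu}(t)$ is Shoji's modified Kostka polynomial [S2].
Two proofs are known. Kato [Ka3], [Ka4], working over $\mathbf C$,
combines his analysis of exotic Springer fibres with a purity criterion
which takes parity vanishing as an input. Shoji--Sorlin [SS1], [SS2]
develop character sheaves on the exotic symmetric space, prove a
character formula and orthogonality relations, and treat purity by means
of transversal slices. They also determine the eigenvalues of Frobenius.
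The purpose of this paper is to give a shorter proof of their full
statement [SS2, Theorem 5.7], which is Theorem 5.4 below.

The argument runs as follows. Let $W$ be the Weyl group of type $C_n$, and
put $A=\Ql[c_1,\dots,c_n]\rtimes W$. It is known from Kato's work that $A$
is the equivariant extension algebra of the exotic Springer sheaf. Our
main observation is that $A$ is also the extension algebra of a complex
on the enhanced nilpotent cone of $GL_n$, where $c_i$ now has degree $1$
instead of $2$. Both facts follow from the same dimension count. On the
enhanced cone, pointwise purity is a matter of elementary linear algebra.
It implies that a certain chain of ideals of $A$ has good properties.
These properties refer to $A$ alone. Read on the exotic cone, they show
that the stalks of the intersection cohomology complexes are dual to
quotients of $A$. Formula (*), the vanishing modulo $4$ and the
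eigenvalues of Frobenius are then read off from $A$. The link between
such chains of ideals and stalks is due to Kato [Ka4] and McNamara [Mc];
what is new is its use to pass from one cone to the other.

We need no character sheaves, no Hecke algebras, and no slices or
vanishing theorem on the exotic side. The exotic Springer correspondence
is proved along the way. Apart from general facts on $l$-adic sheaves and
on the representations of $W$, we quote only the classification of the
orbits, with the connectedness of their stabilizers (1.3), and Shoji's
combinatorial characterization of $\wt K_{\Bla,\Bmu}(t)$ (Theorem 5.2).

\par\bigskip\noindent{\bf Contents}\par\medskip
1. \ Preliminaries\par
2. \ Extension algebras\par
3. \ Springer correspondence\par
4. \ Transfer of purity\par
5. \ Kostka polynomials

\section{Preliminaries}

\para{1.1.}
Let $\CP_{n,2}$ be the set of pairs $\Bla=(\alpha,\beta)$ of partitions
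with $|\alpha|+|\beta|=n$. Let $m(\Bla)=(m_1\ge\dots\ge m_n)$ be the
sequence in which $2i-2$ occurs $\alpha_i$ times and $2i-1$ occurs
$\beta_i$ times. It determines $\Bla$. We put
\[
a(\Bla)=m_1+\dots+m_n=\sum_i\bigl((2i-2)\alpha_i+(2i-1)\beta_i\bigr).
\]
The partial order $\le$ on $\CP_{n,2}$ is the dominance order of the
compositions $(\alpha_1,\beta_1,\alpha_2,\beta_2,\dots)$. Thus
$\Bmu\le\Bla$ means that, for every $k$, the sequence $m(\Bmu)$ has at
least as many entries $\ge k$ as $m(\Bla)$. Hence $\Bmu<\Bla$ implies
$a(\Bmu)>a(\Bla)$. We fix a total order $\prec$ such that
$\Bmu\prec\Bla$ whenever $a(\Bmu)>a(\Bla)$. It refines $<$.

\para{1.2.}
The group $W=S_n\ltimes\{\pm1\}^n$ acts on $\CS=\Ql[c_1,\dots,c_n]$ by
signed permutations. We grade $\CS$ and $A=\CS\rtimes W$ by $\deg c_i=1$
and $\deg W=0$. The algebra $A$ acts faithfully on $\CS$, and its Hilbert
series is $|W|/(1-t)^n$.

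Let $\rho_{\Bla}$ be the irreducible $W$-module indexed by
$\Bla=(\alpha,\beta)$, with character $\chi^{\Bla}$. We recall from [L1]
and [GP, 5.5] that the lowest degree in which $\rho_{\Bla}$ occurs in
$\CS$ is $a(\Bla)$, and that it occurs there once. This copy is generated
by the Specht polynomial
\[
\Delta_{\Bla}=\prod_{j\text{ in }\beta}c_j\cdot
 \prod_{\substack{i<j\\ \text{in one column}}}(c_i^2-c_j^2),
\]
where the diagrams of $\alpha$ and $\beta$ have been filled with
$1,\dots,n$. Every monomial of $\Delta_{\Bla}$ is an $S_n$-translate of
$c^{m(\Bla)}=c_1^{m_1}\cdots c_n^{m_n}$. We choose idempotents
$e_{\Bla}\in\Ql[W]$ with $\Ql[W]e_{\Bla}\simeq\rho_{\Bla}$.

\para{1.3.}
Let $M=\mathbf k^n$, and let $V=M\oplus M^*$ with its natural symplectic
form. We treat two cases, indexed by $r\in\{1,2\}$:
\begin{align*}
r=1:&\quad G=GL(M), &&\BV=\End(M)\oplus M,\\
r=2:&\quad G=Sp(V), &&\BV=\{x\in\End(V)\mid x\text{ self-adjoint}\}\oplus V.
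\end{align*}
In either case let $X=\{(x,v)\in\BV\mid x\text{ nilpotent}\}$. This is the
enhanced nilpotent cone if $r=1$ and the exotic one if $r=2$. The latter
is identified with the variety $\mathcal X_{\mathrm{uni}}$ of [SS2] by
$(x,v)\mapsto(1+x,v)$. All objects carry their split $\Fq$-structures,
with Frobenius map $F$.

For $\Bla=(\alpha,\beta)$, index the standard basis of $M$ as $u_{i,j}$
with $i\ge1$ and $-\beta_i\le j<\alpha_i$. We call the span of the
$u_{i,j}$ with $i$ fixed the $i$-th row. With the convention that
undefined basis vectors are zero, put
\begin{equation*}\tag{1.3.1}
xu_{i,j}=u_{i,j+1},\qquad v=\sum_iu_{i,0}.
\end{equation*}
Let $z_{\Bla}=(x,v)$ if $r=1$, and $z_{\Bla}=(x\oplus{}^tx,v)$ if $r=2$.
In both cases \emph{the points $z_{\Bla}$ form a set of representatives
for the $G$-orbits in $X$, and their stabilizers are connected}. See
[AH, Propositions 2.3 and 2.8] for $r=1$. For $r=2$, see
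[AH, Theorem 6.1] and [Ka1, Proposition 4.5], and also [AHS, 2.3], [Su].
For $r=2$ we denote the orbit of $z_{\Bla}$ by $\CO_{\Bla}$.

\para{1.4.}
Complexes on a $G$-variety $Y$ are objects of the bounded equivariant
derived category [BL], with coefficients in $\Ql$. We write
$\Ext_Y(C,C')=\bigoplus_j\Hom(C,C'[j])$, and $\BH_G(C)$ for the total
equivariant hypercohomology. The complex $\IC(\ol O)=\IC(\ol O,\Ql)$ is
normalized so that its restriction to the orbit $O$ is $\Ql$ in degree $0$.

A graded vector space with a Frobenius action is called \emph{pure} if its
part of degree $j$ is pure of weight $j$, for all $j$. A complex on an
orbit is called \emph{split} if it is a direct sum of shifts of the
constant sheaf.

\begin{lem}
Let $C$ be a complex on an orbit $O\subset X$, and put $R=H^\bullet_G(O)$.
\begin{enumerate}
\item $C$ is split if and only if $\BH_G(C)$ is a free graded $R$-module.
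\item If $C$ has an $\Fq$-structure and its stalk at some $z\in O^F$ is
pure, then $\BH_G(C)$ is pure and $C$ is split.
\end{enumerate}
\end{lem}

\begin{proof}
The stabilizer $G_z$ is connected, so the cohomology sheaves of $C$ are
constant, and there is a spectral sequence
$R^i\otimes\CH^j_zC\Rightarrow\BH_G^{i+j}(C)$. It shows that $\BH_G(C)$ is
finitely generated over $R$ and, by looking at the lowest $j$, that it
vanishes only if $C=0$. A homogeneous basis of $\BH_G(C)$ defines a
morphism from a split complex to $C$ which is bijective on $\BH_G$. Its
cone is therefore zero. This proves (i), the other implication being
clear.

The ring $R=H^\bullet_{G_z}(\mathrm{pt})$ is pure, since it embeds in the
corresponding ring for a maximal torus of $G_z$. So in (ii) the spectral
sequence degenerates, and $\BH_G(C)$ is pure and free.
\end{proof}

\section{Extension algebras}

\para{2.1.}
Fix a split maximal torus and a Borel subgroup $T\subset B\subset G$. For
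a $B$-stable subspace $E$ of $\BV$, consider the proper map
$\pi_E:\wt E=G\times^BE\to\BV$, and put $K_E=(\pi_E)_*\Ql$. Then
$\BH_G(K_E)=H^\bullet_T(\mathrm{pt})$ is the polynomial ring generated by
the characters of $T$, placed in degree $2$. Each character acts on it
through a morphism $K_E\to K_E[2]$, given by a first Chern class. The
following lemma is standard in the study of convolution algebras, cf.\
[CG], [VV].

\begin{lem}
Let $E,E'$ be $B$-stable subspaces of $\BV$.
\begin{enumerate}
\item Suppose that $E'$ is a hyperplane of $E$, and that $T$ acts on
$E/E'$ by $\eta$. There are morphisms $K_E\to K_{E'}$ and
$K_{E'}\to K_E[2]$ which induce on $\BH_G$ the identity and the
multiplication by $\eta$, respectively.
\item Suppose moreover that $\eta$ is a nonzero multiple of a simple root
$\gamma$, and that $E'$ is stable under the minimal parabolic subgroup
$P_\gamma$. Then some endomorphism of $K_E$ induces the reflection
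$s_\gamma$ on $\BH_G$.
\item For any $E,E'$, the series $\sum_j\dim\Ext^j(K_E,K_{E'})u^j$ is
bounded coefficientwise by
\[
(1-u^2)^{-n}\sum_{w\in N_G(T)/T}u^{2(\dim E'-\dim(E\cap wE')-l(w))}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take the restriction and Gysin maps of the smooth divisor
$\wt E'\subset\wt E$.

In (ii), $\wt E'\to G\times^{P_\gamma}E'$ is a $\mathbf P^1$-bundle
compatible with the maps to $\BV$. Integration along its fibres, followed
by pull-back, is a morphism $K_{E'}\to K_{E'}[-2]$ inducing
$\pm\gamma^{-1}(1-s_\gamma)$. Inserting it between the two morphisms of
(i), we obtain a nonzero multiple of $1-s_\gamma$.

For (iii), let $Z=\wt E\times_{\BV}\wt E'$. By adjunction and base change,
$\Ext^j(K_E,K_{E'})$ is the equivariant Borel--Moore homology group
$H^G_{2\dim\wt E'-j}(Z)$. The Bruhat decomposition cuts $Z$ into the
smooth pieces
\[
Z_w=G\times^{B\cap wBw^{-1}}(E\cap wE'),\qquad
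\dim Z_w=\dim G/B+l(w)+\dim(E\cap wE').
\]
Since $H^G_{2\dim Z_w-i}(Z_w)\simeq H^i_T(\mathrm{pt})$, the bound follows
from the long exact sequences.
\end{proof}

\para{2.3.}
We now define a complex $K$ on $X$, and identify $\BH_G(K)$ with $\CS$.

Let $r=2$. The group $B$ is the stabilizer of a complete flag $(V_i)$ in
$V$ with $V_i^\perp=V_{2n-i}$. We put $K=K_E$, where
\[
E=\{(x,v)\in\BV\mid xV_i\subset V_{i-1}\text{ for all }i,\ v\in V_n\},
\]
and we identify $c_i$ with the character of $T$ on $V_i/V_{i-1}$.

Let $r=1$. The group $B$ is the stabilizer of a complete flag $(M_i)$ in
$M$. We identify $c_i^2$ with the character of $T$ on $M_i/M_{i-1}$. Put
$E_k=\mathfrak n\oplus M_k$ for $0\le k\le n$, where $\mathfrak n$ is the
nilradical of $\operatorname{Lie}B$. We have
\[
\CS=\bigoplus_{J\subset[1,n]}\CS_J,\qquad
\CS_J=\Bigl(\prod_{i\notin J}c_i\Bigr)\Ql[c_1^2,\dots,c_n^2].
\]
For each $J$, say with $|J|=k$, choose $\sigma_J\in S_n$ such that
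$\sigma_J[1,k]=J$, taking $\sigma_{[1,k]}=1$. Put $K_J=K_{E_k}[k-n]$, and
identify $\BH_G(K_J)$ with $\CS_J$ by
$f\mapsto\sigma_J(c_{k+1}\cdots c_nf)$. Finally put $K=\bigoplus_JK_J$.

In both cases $\BH_G(K)=\CS$, with $\CS^d$ in cohomological degree $rd$.
By the decomposition theorem [BBD], $K$ is a direct sum of shifts of simple
perverse sheaves. Moreover $K[rn^2]$ is self-dual, because
$\dim\wt E=2n^2$ and $\dim\wt E_k=n^2-n+k$.

\begin{prop}
For $r=1,2$, the action on $\BH_G(K)=\CS$ identifies $\Ext_X(K,K)$ with
$A$. The subspace $A^d$ lies in cohomological degree $rd$.
\end{prop}

\begin{proof}
It suffices to show that the image $A'$ of $\Ext_X(K,K)$ in $\End(\CS)$
contains $A$, and that the Hilbert series of $\Ext_X(K,K)$ is bounded by
$|W|/(1-u^r)^n$.

Let $r=2$. The weights of $E$ are $c_i\pm c_j$ ($i<j$) and $c_i$, each
with multiplicity one. Up to scalars, these are the positive roots. For a
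simple root $\gamma$, let $E'\subset E$ be the sum of the weight spaces
whose weight is not proportional to $\gamma$. It is the positive part of
$\BV$ for a cocharacter defining $P_\gamma$, hence is $P_\gamma$-stable.
Thus $A'\supset W$ by Lemma 2.2 (ii), and $A'\supset\CS$ by 2.1. As
$\dim E-\dim(E\cap wE)=l(w)$, Lemma 2.2 (iii) gives the required bound.

Let $r=1$. The projections $p_J:\CS\to\CS_J$ lie in $A'$, and they span
the group algebra of $\{\pm1\}^n$. Write $p_k=p_{[1,k]}$. The identity maps
between $K_J$ and $K_{[1,k]}$ show that $\sigma_Jp_k$ and
$\sigma_J^{-1}p_J$ lie in $A'$. Let $\gamma$ be the $i$-th simple root,
with $i\ne k$. Then $M_k$ is $P_\gamma$-stable, and Lemma 2.2 (ii) applies
to $E_k$ and its hyperplane $\mathfrak n_\gamma\oplus M_k$, where
$\mathfrak n_\gamma$ is the nilradical of $\operatorname{Lie}P_\gamma$.
Hence $wp_k\in A'$ for all $w\in S_k\times S_{n-k}$. For any $w\in S_n$ we
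deduce that
\[
wp_J=(\sigma_{wJ}p_k)\,(\sigma_{wJ}^{-1}w\sigma_Jp_k)\,(\sigma_J^{-1}p_J)\in A'.
\]
So $A'\supset W$. Lemma 2.2 (i), applied to $E_{k-1}\subset E_k$, gives
$c_kp_k\in A'$ and $c_kp_{k-1}\in A'$. Conjugating by $S_n$, we obtain all
the $c_ip_J$. Thus $A'\supset A$.

For the pair $E_k,E_{k'}$, the exponent in Lemma 2.2 (iii) is
$2\,|w[1,k']\setminus[1,k]|$. The shifts in the definition of $K_J$ add
$k-k'$ to it, which gives the size of the symmetric difference
$[1,k]\,\triangle\,w[1,k']$. Therefore the Hilbert series of
$\Ext_X(K,K)$ is bounded by
\[
\frac1{(1-u^2)^n}\sum_{J,J'}\sum_{w\in S_n}u^{|J\triangle wJ'|}
=\frac{2^nn!\,(1+u)^n}{(1-u^2)^n}=\frac{|W|}{(1-u)^n}.\qedhere
\]
\end{proof}

\section{Springer correspondence}

\para{3.1.}
By Proposition 2.4 we have $\End(K)=\Ql[W]$. Let $L_{\Bla}=e_{\Bla}K$ be
the direct summand cut out by $e_{\Bla}$. Then
\[
K\simeq\bigoplus_{\Bla}\rho_{\Bla}\otimes L_{\Bla},\qquad
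\BH_G(L_{\Bla})=e_{\Bla}\CS,\qquad
\Ext_X(L_{\Bla},L_{\Bmu})=e_{\Bmu}Ae_{\Bla}.
\]

\begin{prop}
For $r=1,2$ there is a bijection $\Bla\mapsto O(\Bla)$ from $\CP_{n,2}$
onto the set of orbits in $X$ such that
\[
L_{\Bla}\simeq\IC(\ol{O(\Bla)})[-ra(\Bla)],\qquad
\dim O(\Bla)=r(n^2-a(\Bla)).
\]
For $z\in O(\Bla)$, the line $e_{\Bla}\CS^{a(\Bla)}$ restricts
isomorphically onto the stalk of $L_{\Bla}$ at $z$.
\end{prop}

\begin{proof}
We have $\End(L_{\Bla})=\Ql$, and the stabilizers are connected. So
$L_{\Bla}\simeq\IC(\ol O)[-s]$ for some orbit $O=O(\Bla)$ and some integer
$s$. If $O(\Bla)=O(\Bmu)$, there is a nonzero morphism of degree $\le0$
from one of $L_{\Bla},L_{\Bmu}$ to the other, and this forces $\Bla=\Bmu$.
The map $\Bla\mapsto O(\Bla)$ is thus injective, and it is bijective by 1.3.

The lowest nonzero degree of $\BH_G(\IC(\ol O))$ is $0$. In that degree it
is the line $H^0(O,\Ql)$, which maps isomorphically onto the stalk at any
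$z\in O$. Comparing with $e_{\Bla}\CS$, we get $s=ra(\Bla)$ and the last
assertion. Only one shift of $\IC(\ol O)$ occurs in the self-dual complex
$K[rn^2]$, so this shift is perverse. Hence $\dim O=rn^2-s$.
\end{proof}

We shall not need to know the bijection for $r=1$. For $r=2$ it was
determined by Kato [Ka2], and again in [SS1]. Here is a direct argument.

\begin{prop}
If $r=2$, then $O(\Bla)=\CO_{\Bla}$ for all $\Bla$.
\end{prop}

\begin{proof}
Let $z=(x,v)=z_{\Bla}$. The fibre $\CB_z=\pi_E^{-1}(z)$ is the variety of
self-dual complete flags $(V_i)$ with $xV_i\subset V_{i-1}$ and $v\in V_n$.
The restriction map $\CS=\BH_G(K)\to\CH^\bullet_zK=H^\bullet(\CB_z)$ is a
$W$-equivariant ring homomorphism, which sends $c_i$ to the first Chern
class of $V_i/V_{i-1}$. Write $m=m(\Bla)$. We claim:

\medskip\noindent
(3.3.1) \ If $h\in\mathbf Z_{\ge0}^n$ is lexicographically greater than
$m$, then $c^h=0$ in $H^\bullet(\CB_z)$.
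\medskip

We argue by induction on $n$, the case $n=0$ being empty. Let
$\Bla=(\alpha,\beta)$ have $k$ nonzero rows, and put $N=\ker x\cap v^\perp$.
We have $\dim\ker x=2k$ and $(\ker x)^\perp=\operatorname{Im}x$. Moreover
$v\in\operatorname{Im}x$ if and only if $\beta_k>0$. Thus $\dim N$ is $2k$
if $\beta_k>0$ and $2k-1$ otherwise; in both cases $\dim N=m_1+1$.

The line $V_1$ defines a map $\CB_z\to\mathbf P(N)$. Its fibre over a line
$\ell$ is $\CB_{z'}$, where $z'$ is the pair induced by $z$ on
$\ell^\perp/\ell$. We choose $\ell$ as follows. If $\beta_k=0$, let $\ell$
be spanned by $u_{k,\alpha_k-1}$, and put $M'=M/\ell$. If $\beta_k>0$, let
$M'\subset M$ be spanned by the basis vectors other than $u_{k,-\beta_k}$,
and let $\ell\subset M^*$ be its annihilator. In both cases $\ell\subset N$
and $\ell^\perp/\ell=M'\oplus M'^*$. The pair $z'$ is in the normal form
of 1.3, for the double partition with sequence $(m_2,\dots,m_n)$.

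If $h_1>m_1$, then $c_1^{h_1}$ already vanishes on $\mathbf P(N)$. If
$h_1=m_1$, then $c_2^{h_2}\cdots c_n^{h_n}$ vanishes on $\CB_{z'}$ by
induction, so it comes from $H^\bullet_c(\CB_z\setminus\CB_{z'})$. This
space is killed by $c_1^{m_1}$, because
$H^{2m_1}(\mathbf P(N)\setminus\{\ell\})=0$. Hence (3.3.1) holds.

Now let $\CO_{\Bla}=O(\Bka)$. By Proposition 3.2, the restriction map is
nonzero on the copy of $\rho_{\Bka}$ in $\CS^{a(\Bka)}$. Its kernel is
$W$-stable, so by 1.2 it contains neither $\Delta_{\Bka}$ nor
$c^{m(\Bka)}$. Thus $m(\Bka)\le m(\Bla)$ lexicographically, by (3.3.1).
So $\Bla\mapsto\Bka$ is a permutation of a finite totally ordered set which
moves no element upwards. It is therefore the identity.
\end{proof}

\section{Transfer of purity}

The next lemma is the only geometric source of purity in this paper. The
idea of its proof, including the grading, is that of
[AH, Corrigendum].

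\begin{lem}
Let $r=1$. The stalk of $K_{E_k}$ at $z=z_{\Bla}$ is pure, for all $k$ and
$\Bla$.
\end{lem}

\begin{proof}
Let $z=(x,v)$ be as in (1.3.1). Grade $M$ and $\Fg=\End(M)$ by
$\deg u_{i,j}=j$, so that $x$ has degree $1$ and $v$ has degree $0$. Let
$\Fg_x$ be the centralizer of $x$.

Consider a nonzero map of degree $d$ from row $i$ to row $i'$ which
commutes with $x$. It sends $u_{i,-\beta_i}$ to a nonzero vector killed by
$x^{\alpha_i+\beta_i}$. Hence $d\ge\beta_i-\beta_{i'}$ and
$d\ge\alpha_{i'}-\alpha_i$, and one of these two numbers is nonnegative.
So $\Fg_x\subset\Fg_{\ge0}$. Taking orthogonals for the trace form, we get
$[\Fg,x]\supset\Fg_{\ge1}$. We also have $\Fg_xv\supset M_{\ge0}$, by
applying to $v$ the powers of $x$ on a single row. Therefore
\begin{equation*}\tag{4.1.1}
\Fg\cdot z+N=\BV,\qquad\text{where } N=\Fg_{\le0}\oplus M_{<0}.
\end{equation*}

Let $s\in\mathbf G_m$ act on $\Fg_j$ by $s^{1-j}$, and on the part of
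degree $j$ of $M$ by $s^{-j}$. This action combines a cocharacter of $G$
with the scaling of $\Fg$, so it lifts to $\wt E_k$. It fixes $z$, and it
contracts $\Sigma=z+N$ to $z$. The condition (4.1.1) on $z$ is open and
$\mathbf G_m$-invariant, so it holds at every point of $\Sigma$. Thus the
$G$-equivariant map $\pi=\pi_{E_k}$ is transversal to $\Sigma$, and
$\pi^{-1}(\Sigma)$ is smooth.

For a $\mathbf G_m$-equivariant complex on a variety contracted to a point,
the hypercohomology is the stalk at that point [Sp]. Hence
$H^j(\pi^{-1}(\Sigma))\simeq H^j(\pi^{-1}(z))$. By [D], the left side has
weights $\ge j$ by smoothness, and the right side has weights $\le j$ by
properness.
\end{proof}

\para{4.2.}
For $\Bmu\in\CP_{n,2}$ we put
\[
U_{\Bmu}=\bigcup_{\Bla\succeq\Bmu}O(\Bla),\qquad
A_{\Bmu}=A\Big/\sum_{\Bla\prec\Bmu}Ae_{\Bla}A,\qquad
R_{\Bmu}=e_{\Bmu}A_{\Bmu}e_{\Bmu}.
\]
By the dimension formula of Proposition 3.2, $U_{\Bmu}$ is open in $X$ and
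$O(\Bmu)$ is closed in $U_{\Bmu}$. Since $L_{\Bla}$ vanishes on $U_{\Bmu}$
for $\Bla\prec\Bmu$, restriction defines a homomorphism
\[
\theta_{\Bmu}:A_{\Bmu}\to\Ext_{U_{\Bmu}}(K,K).
\]
Note that statements (i) and (ii) below do not involve $r$.

\begin{prop}
For every $\Bmu\in\CP_{n,2}$ the following hold.
\begin{enumerate}
\item $A_{\Bmu}e_{\Bmu}$ is a free graded right $R_{\Bmu}$-module.
\item The multiplication
$A_{\Bmu}e_{\Bmu}\otimes_{R_{\Bmu}}e_{\Bmu}A_{\Bmu}\to A_{\Bmu}$ is
injective.
\item For $r=1,2$, the map $\theta_{\Bmu}$ is bijective and
$K|_{O(\Bmu)}$ is split.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with a step which is valid for both values of $r$. Write
$U=U_{\Bmu}$, $O=O(\Bmu)$, $e=e_{\Bmu}$, and let $\iota:O\to U$ be the
inclusion. There is a long exact sequence
\begin{equation*}\tag{4.3.1}
\cdots\to\Ext^j_O(\iota^*K,\iota^!K)\xrightarrow{\ \delta\ }
\Ext^j_U(K,K)\to\Ext^j_{U\setminus O}(K,K)\to\cdots.
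\end{equation*}
Assume that $\theta_{\Bmu}$ is bijective; for the first $\Bmu$ this is
Proposition 2.4. We have $L_{\Bmu}|_U=\iota_*C$, where
$C=\Ql[-ra(\Bmu)]$. By adjunction,
\[
R_{\Bmu}=H^\bullet_G(O),\qquad A_{\Bmu}e=\Ext_O(C,\iota^!K),\qquad
eA_{\Bmu}=\Ext_O(\iota^*K,C).
\]
By Lemma 1.5 (i), statement (i) holds if and only if $\iota^!K$ is split.
By Verdier duality, this is the case if and only if $\iota^*K$ is split.
Suppose that it is so. Then composition of morphisms is an isomorphism
\[
A_{\Bmu}e\otimes_{R_{\Bmu}}eA_{\Bmu}\simeq\Ext_O(\iota^*K,\iota^!K),
\]
as one sees on replacing $\iota^!K$ by a shift of $C$. It turns $\delta$
into the multiplication map. So (ii) holds if and only if $\delta$ is
injective. In that case (4.3.1) gives
$\Ext_{U\setminus O}(K,K)=A_{\Bmu}/A_{\Bmu}eA_{\Bmu}$, which says that
$\theta$ is bijective for the successor of $\Bmu$.

Now let $r=1$. By Lemma 4.1, the complex $\iota^*K_{E_k}$ has a pure stalk
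at a rational point of $O$. So does $\iota^!K_{E_k}$ by Verdier duality,
since $\wt E_k$ is smooth and $\pi_{E_k}$ is proper. We apply
Lemma 1.5 (ii) to $\iota^!K_{E_k}$ and to
$R\mathcal Hom(\iota^*K_{E_k},\iota^!K_{E_{k'}})$. It shows that
$\iota^!K$ is split and that $\Ext_O(\iota^*K_{E_k},\iota^!K_{E_{k'}})$ is
pure, for every orbit $O$. Up to shifts, (4.3.1) is a direct sum of the
analogous sequences for the pairs $K_{E_k},K_{E_{k'}}$. By descending
induction on $\Bmu$, all the terms of these sequences are pure. Their
connecting maps are therefore zero, and $\delta$ is always injective.
Using the first step, we obtain (i), (ii), and (iii) for $r=1$, by
ascending induction on $\Bmu$.

Finally let $r=2$. Statements (i) and (ii) are now known for all $\Bmu$. So
the first step proves (iii), again by ascending induction.
\end{proof}

\rem{Remark 4.4.}
Statements (i) and (ii) essentially say that $A$ is affine quasihereditary
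in the sense of Kleshchev [Kl]. That pointwise purity leads to such a
structure was found by Kato [Ka4]. McNamara [Mc] proved, over $\mathbf C$,
that such a structure on an even extension algebra is equivalent to parity
vanishing. The first step above is a version of their arguments.

The proof of Lemma 4.1 works because the rows of $M$ occupy nested
intervals of degrees. The rows of $M\oplus M^*$ in general do not. This is
why we prove purity for $GL_n$ and transfer it.

\section{Kostka polynomials}

\para{5.1.}
Shoji [S1], [S2] defined the Kostka polynomials $K_{\Bla,\Bmu}(t)$ by
expanding Schur functions in terms of Hall--Littlewood functions indexed by
double partitions. The modified polynomials are
$\wt K_{\Bla,\Bmu}(t)=t^{a(\Bmu)}K_{\Bla,\Bmu}(t^{-1})$. Let $\Omega$ be the
matrix with entries
\[
\omega_{\Bla,\Bka}(t)=t^{n^2}\prod_{i=1}^n(t^{2i}-1)\cdot\frac1{|W|}
\sum_{w\in W}\frac{\chi^{\Bla}(w)\chi^{\Bka}(w)}{\det(t-w)},
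\]
the determinant being taken in the reflection representation. We use the
following combinatorial result, in the form recalled in [SS2, Theorem 5.2].

\begin{thm}[Shoji]
The matrix $P=(\wt K_{\Bla,\Bmu}(t))$ satisfies $P\Lambda\,{}^t\!P=\Omega$
for a diagonal matrix $\Lambda$ over $\mathbf Q(t)$. Moreover
$\wt K_{\Bla,\Bla}(t)=t^{a(\Bla)}$, and $\wt K_{\Bla,\Bmu}(t)=0$ unless
$\Bmu\le\Bla$.
\end{thm}

\para{5.3.}
Let $\Pi_{\Bla,\Bka}(t)$ be the Hilbert series of $e_{\Bla}Ae_{\Bka}$. Since
$Ae_{\Bka}=\CS\otimes\rho_{\Bka}$, Molien's formula gives
\[
\Pi_{\Bla,\Bka}(t)=\frac1{|W|}\sum_{w\in W}
\frac{\chi^{\Bla}(w)\chi^{\Bka}(w)}{\det(1-tw)}.
\]
So $\Omega(t^{-1})$ is a nonzero scalar multiple of the matrix $\Pi$.
Replacing $t$ by $t^{-1}$ in Theorem 5.2, we find that
\begin{equation*}\tag{5.3.1}
\Pi=\mathsf K\,D\,{}^t\mathsf K,\qquad \mathsf K=(K_{\Bla,\Bmu}(t)),
\end{equation*}
where $D$ is diagonal over $\mathbf Q((t))$ and $\mathsf K$ is lower
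unitriangular for $\prec$. The matrix $\Pi$ is invertible, being congruent
to the identity modulo $t$. Hence it has only one factorization of this
shape.

From now on $r=2$. Let $\phi_{\Bla}$ be the isomorphism
$F^*\IC(\ol\CO_{\Bla})\simeq\IC(\ol\CO_{\Bla})$ which extends the natural
one on the constant sheaf of $\CO_{\Bla}$. We can now prove the main
theorem.

\begin{thm}
Let $\Bla,\Bmu\in\CP_{n,2}$ and $z\in\CO_{\Bmu}$.
\begin{enumerate}
\item $\sum_{i\ge0}\dim\CH^{2i}_z\IC(\ol\CO_{\Bla},\Ql)\,t^i
=t^{-a(\Bla)}\wt K_{\Bla,\Bmu}(t)$.
\item $\CH^j\IC(\ol\CO_{\Bla},\Ql)=0$ unless $j\equiv0\pmod4$.
\item If $F(z)=z$, then $\phi_{\Bla}$ acts on
$\CH^{4i}_z\IC(\ol\CO_{\Bla},\Ql)$ as the scalar $q^{2i}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition 3.3, $O(\Bmu)=\CO_{\Bmu}$; call this orbit $O$. Write
$\CH^j=\CH^j_z\IC(\ol\CO_{\Bla})$. By Proposition 4.3 (iii), $L_{\Bla}|_O$
is split and
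$e_{\Bmu}A_{\Bmu}e_{\Bla}=\Ext_O(L_{\Bla}|_O,L_{\Bmu}|_O)$. This is
therefore a free left $R_{\Bmu}$-module, and passing to stalks gives an
isomorphism
\begin{equation*}\tag{5.4.1}
\Ql\otimes_{R_{\Bmu}}e_{\Bmu}A_{\Bmu}e_{\Bla}\simeq
\Hom(\CH^\bullet_zL_{\Bla},\CH^\bullet_zL_{\Bmu})
\simeq\bigoplus_j(\CH^j)^*.
\end{equation*}
By Proposition 3.2, the summand $(\CH^j)^*$ lies in cohomological degree
$2a(\Bmu)-2a(\Bla)-j$. The three assertions all follow from (5.4.1).

We show (ii). If $\CH^j\ne0$, then $2a(\Bmu)-2a(\Bla)-j=2d$ for an integer
$d$ such that $e_{\Bmu}A^de_{\Bla}\ne0$. The central element $-1\in W$ acts
on $\rho_{\Bla}\subset\CS^{a(\Bla)}$ by $(-1)^{a(\Bla)}$, and conjugation by
it acts on $A^d$ by $(-1)^d$. Hence $d\equiv a(\Bmu)-a(\Bla)\pmod2$, and $4$
divides $j$.

We show (i). By (5.4.1), the graded rank of $e_{\Bmu}A_{\Bmu}e_{\Bla}$ over
$R_{\Bmu}$ is
\[
k_{\Bla,\Bmu}(t)=\sum_i\dim\CH^{2i}\cdot t^{a(\Bmu)-a(\Bla)-i}.
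\]
We have $k_{\Bmu,\Bmu}=1$, and $k_{\Bla,\Bmu}=0$ for $\Bla\prec\Bmu$. Let
$h_{\Bmu}(t)$ be the Hilbert series of $R_{\Bmu}$. The complexes
$L_{\Bla}[2n^2]$ are self-dual, so $e_{\Bla}A_{\Bmu}e_{\Bmu}$ has the same
Hilbert series as $e_{\Bmu}A_{\Bmu}e_{\Bla}$, namely
$k_{\Bla,\Bmu}h_{\Bmu}$. By Proposition 4.3 (ii), $A$ has a filtration by
ideals with successive quotients
$A_{\Bmu}e_{\Bmu}\otimes_{R_{\Bmu}}e_{\Bmu}A_{\Bmu}$. Therefore
\[
\Pi_{\Bla,\Bka}=\sum_{\Bmu}k_{\Bla,\Bmu}\,h_{\Bmu}\,k_{\Bka,\Bmu}.
\]
The uniqueness of the factorization (5.3.1) gives
$k_{\Bla,\Bmu}(t)=K_{\Bla,\Bmu}(t)$. Replacing $t$ by $t^{-1}$, we obtain (i).

We show (iii). Let $\varphi:F^*K\simeq K$ be the natural isomorphism.
Frobenius acts on $\CS^d=H^{2d}_T(\mathrm{pt})$ by $q^d$. Since $A$ acts
faithfully on $\CS$, it follows that
\begin{equation*}\tag{5.4.2}
\varphi\circ F^*f=q^d\,f\circ\varphi\qquad(f\in A^d).
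\end{equation*}
In particular $\varphi$ preserves each summand $L_{\Bla}$. Its restriction
to $L_{\Bla}$ is a scalar multiple of $\phi_{\Bla}$, and the scalar is
$q^{a(\Bla)}$ by the last assertion of Proposition 3.2. Now let
$f\in e_{\Bmu}A^de_{\Bla}$ with $d=a(\Bmu)-a(\Bla)-2i$, and let $f_z$ be
the linear form which it induces on $\CH^{4i}$. By (5.4.2),
\[
q^{a(\Bmu)}f_z=q^{d+a(\Bla)}f_z\circ\phi_{\Bla},\qquad\text{that is,}\quad
f_z\circ\phi_{\Bla}=q^{2i}f_z.
\]
By (5.4.1), every linear form on $\CH^{4i}$ is such an $f_z$. This proves
(iii).
\end{proof}

\rem{Remarks 5.5.}
(i) The isomorphism (5.4.1) holds also for $r=1$, with $(\CH^j)^*$ in
degree $a(\Bmu)-a(\Bla)-j$. Its left side is the same for both cones. So if
the orbits are matched by Proposition 3.2, the exotic stalks are the
enhanced stalks with all degrees doubled. This explains the form in which
the conjecture was stated in [AH].

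(ii) Proposition 2.4 for $r=2$ goes back to Kato [Ka1], [Ka4], following
Lusztig's work [L2] on the ordinary nilpotent cone. The idea of obtaining a
factorization such as (5.3.1) from the Hilbert series of an extension
algebra is also in [Ka4]. We have not found in the literature the case
$r=1$ of Proposition 2.4, nor the resulting transfer of purity.

\begin{thebibliography}{BBD}

\bibitem[AH]{AH} P. N. Achar and A. Henderson, Orbit closures in the enhanced
nilpotent cone, Adv. Math. 219 (2008), 27--62; Corrigendum, Adv. Math. 228
(2011), 2984--2988.

\bibitem[AHS]{AHS} P. N. Achar, A. Henderson and E. Sommers, Pieces of
nilpotent cones for classical groups, Represent. Theory 15 (2011), 584--616.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, Faisceaux
pervers, Ast\'erisque 100 (1982).

\bibitem[BL]{BL} J. Bernstein and V. Lunts, Equivariant sheaves and functors,
Lecture Notes in Math. 1578, Springer, 1994.

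\bibitem[CG]{CG} N. Chriss and V. Ginzburg, Representation theory and complex
geometry, Birkh\"auser, 1997.

\bibitem[D]{D} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52
(1980), 137--252.

\bibitem[GP]{GP} M. Geck and G. Pfeiffer, Characters of finite Coxeter groups
and Iwahori--Hecke algebras, Oxford Univ. Press, 2000.

\bibitem[Ka1]{Ka1} S. Kato, An exotic Deligne--Langlands correspondence for
symplectic groups, Duke Math. J. 148 (2009), 305--371.

\bibitem[Ka2]{Ka2} S. Kato, Deformations of nilpotent cones and Springer
correspondences, Amer. J. Math. 133 (2011), 519--553.

\bibitem[Ka3]{Ka3} S. Kato, On the homology of exotic Springer fibers,
arXiv:1109.4321.

\bibitem[Ka4]{Ka4} S. Kato, An algebraic study of extension algebras, Amer. J.
Math. 139 (2017), 567--615; arXiv:1207.4640.

\bibitem[Kl]{Kl} A. Kleshchev, Affine highest weight categories and affine
quasihereditary algebras, Proc. London Math. Soc. 110 (2015), 841--882.

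\bibitem[L1]{L1} G. Lusztig, A class of irreducible representations of a Weyl
group, Indag. Math. 41 (1979), 323--335.

\bibitem[L2]{L2} G. Lusztig, Cuspidal local systems and graded Hecke algebras
II, CMS Conf. Proc. 16 (1995), 217--275.

\bibitem[Mc]{Mc} P. J. McNamara, Representation theory of geometric extension
algebras, arXiv:1701.07949.

\bibitem[S1]{S1} T. Shoji, Green functions associated to complex reflection
groups, J. Algebra 245 (2001), 650--694.

\bibitem[S2]{S2} T. Shoji, Green functions attached to limit symbols, Adv.
Stud. Pure Math. 40 (2004), 443--467.

\bibitem[SS1]{SS1} T. Shoji and K. Sorlin, Exotic symmetric space over a finite
field, I, arXiv:1207.5093.

\bibitem[SS2]{SS2} T. Shoji and K. Sorlin, Exotic symmetric space over a finite
field, II, arXiv:1212.5861.

\bibitem[Sp]{Sp} T. A. Springer, A purity result for fixed point varieties in
flag manifolds, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1984), 271--282.

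\bibitem[Su]{Su} M. Y. Sun, Point stabilisers for the enhanced and exotic
nilpotent cones, arXiv:0909.0356.

\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, Canonical bases and
KLR-algebras, J. Reine Angew. Math. 659 (2011), 67--100.

\end{thebibliography}
\end{document}
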